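\documentclass[aps,prb,preprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Energy relaxation rate of a disordered 2D hole gas: a lower bound on the true rate and a linear decrease of the measured one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy relaxation rate extracted from the nonohmic conductivity of InGaAs quantum wells falls linearly with the conductivity at $\sigma<G_0=e^2/\pi h$. This has been attributed to the Pippard ineffectiveness. It is shown that in the semiclassical theory, to leading order in the ratio of the sound and Fermi velocities, elastic scattering of any strength and any angular dependence leaves at least $1/\sqrt2$ of the rate given by the theory of Price. Motion of the scatterers with the lattice changes this bound by a few percent. The measured rate behaves differently. For an inhomogeneous gas with conductivity $s(\mathbf r)g(T)$, sharp two-sided bounds on it are derived for arbitrary heating and heat conduction. For the usual dependences $g(T)$, inhomogeneity can only lower it. For a saddle-point constriction it is exactly proportional to $\sigma$, although the hole-phonon coupling is unchanged. It is also shown that the curves $\partial P/\partial\sigma$ taken at different lattice temperatures can diverge without hopping.
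\end{abstract}

\maketitle

\section{Introduction}

The energy relaxation rate $P$ of a 2D gas is usually measured with the gas as its own thermometer. The conductivity in a heating field is converted to a carrier temperature $T_h$, and the Joule power is identified with $P(T_h,T_L)$, where $T_L$ is the lattice temperature. In this way Soldatov \emph{et al.}\cite{Soldatov} found that holes in GaAs/InGaAs/GaAs wells follow the theory of Price\cite{Price} at $\sigma>G_0$, while at $0.03G_0<\sigma<G_0$ the rate falls linearly with $\sigma$. They ruled out hopping in this interval by the behavior of $\partial P/\partial\sigma$,\cite{Minkov} and ascribed the fall to the Pippard ineffectiveness.\cite{Pippard}

Earlier theory casts doubt on this explanation. Diffusive motion enhances both the piezoelectric\cite{Chow,KR} and the deformation\cite{SRM} coupling, and Refs.~\onlinecite{KR} and \onlinecite{SRM} stress that the cancellation found in metals is absent in semiconductors. These calculations treat the diffusive limit or isotropic scattering. They do not cover general scattering, such as that by remote acceptors, at an arbitrary mean free path, and they leave the observed fall unexplained. Self-heating of inhomogeneous conductors is understood in two opposite limits. For weak heating without lateral heat flow, the signal gives the fourth moment of the current distribution.\cite{Dubson} Without phonon cooling, the Wiedemann--Franz law gives results independent of geometry.\cite{Kohlrausch,SL,PS} We know of no general result that includes both cooling channels at finite heating.

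Here we treat the true rate $P$ and the measured rate $P_m$ separately. First, we prove a lower bound on $P$ for all elastic scatterers, Eq.~(\ref{main1}). Disorder does not always enhance the cooling, since small-angle scattering can reduce it by 6\%, but the reduction cannot exceed about 30\%. Second, we prove sharp bounds on $P_m$ for any pattern of inhomogeneity and any heating, Eq.~(\ref{main2}). Third, we derive the law $P_m\propto\sigma$ with both cooling channels present, Eq.~(\ref{main3}). Finally, we use a solvable model, which covers the whole crossover from $P_m=P$ to this law, to examine the $\partial P/\partial\sigma$ test.

\section{Details of the model}

For the true rate we take a homogeneous degenerate gas in a thin well. It has density $p$, mass $m$, density of states $\nu=p/E_F$ and screening constant $q_s=\nu e^2/2\varepsilon\varepsilon_0$. Holes are scattered elastically through the angle $\pm\theta$ at an arbitrary rate $W(\theta)\ge0$. The collision operator $\hat C$ then multiplies the angular harmonic $e^{in\varphi}$ by
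\begin{equation}
\gamma_n=\int_0^\pi W(\theta)(1-\cos n\theta)\,d\theta .
\label{gamma}
\end{equation}
The mean free path is $l=v_F/\gamma_1$, and $\sigma=pe^2/m\gamma_1$.

A phonon has frequency $\omega=cq$, in-plane wave vector $Q=q\sin\vartheta$ along $x$, and displacement amplitude $\mathbf u$. It creates the bare potential $U_0=U_{PZ}+i\Xi\,\mathbf q\cdot\mathbf u$. Here $\Xi$ is the deformation potential, and the piezoelectric part $U_{PZ}$ is in phase with $\mathbf u$. Let $U$ be the screened potential and $n_F$ the Fermi function. We write the hole distribution as $n_F(\epsilon+U)-n_F'\psi(\varphi)$, with $\psi=\sum\psi_ne^{in\varphi}$. The kinetic equation is
\begin{equation}
(-i\omega+iQv_F\cos\varphi+\hat C)\psi=-i\omega U+\gamma_1mv_F(\dot u_x\cos\varphi+\dot u_y\sin\varphi),
\label{kin}
\end{equation}
where $U=U_0+(q_s/Q)\,\delta p/\nu$ and $\delta p=\nu(\psi_0-U)$. The last term is the drag by scatterers that move with the lattice,\cite{Holstein} which is the source of the Pippard effect. Static scatterers correspond to $\dot{\mathbf u}=0$. Equation (\ref{kin}) presumes $Q\ll k_F$ and $k_Fl\gg1$. Low conductivities will be treated through a local Ohm's law, as is also assumed in Ref.~\onlinecite{Soldatov}.

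For the measured rate we take a two-terminal sample with a local hole temperature $T(\mathbf r)$ and local conductivity $s(\mathbf r)g(T)$, where $g'>0$. Thermoelectric effects are neglected. The potential $\Phi$ and the temperature obey
\begin{equation}
\nabla\cdot(sg\nabla\Phi)=0,\qquad
-\nabla\cdot(\kappa\nabla T)+b(\mathbf r)f(T)=h\equiv sg|\nabla\Phi|^2 .
\label{heat}
\end{equation}
Here $\kappa(\mathbf r,T)\ge0$ is the thermal conductivity of the holes, and $f(T)=F(T)-F(T_L)=P(T,T_L)$ is the true rate per unit area, with $F'>0$. The factor $b>0$ allows the cooling to vary in space, and its area average is $\langle b\rangle=1$. As in the usual treatment of long samples, no heat leaves through the edges or contacts. The maximum principle gives $T\ge T_L$.

Let $Y=I/V$ be the conductance of the heated sample, and $Y_1$ the conductance of a sample with local conductivity $s(\mathbf r)$. The experimental procedure defines $T_h$ and $P_m$ by
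\begin{equation}
Y=Y_1\,g(T_h),\qquad P_m=\langle h\rangle .
\label{def}
\end{equation}

\section{Results and discussion}

We begin with the true rate. Holes at temperature $T_h$ drive the occupation of each phonon mode toward the Bose function $N_\omega(T_h)$. They do so at the rate at which they absorb the energy of that mode. Hence $P$ is a sum over modes of $D\,[N_\omega(T_h)-N_\omega(T_L)]$, where $D$ is the power absorbed per unit area from a wave of given amplitude. The weights in this sum are positive and independent of disorder, so it suffices to bound $D$.

The part of $\psi$ odd in $\varphi$ decouples and can only add to $D$, and we omit it. Put $a=Qv_F/2$ and define the drift velocity $w$ by $\psi_1=mv_Fw/2$. The harmonics $n\ge2$ of Eq.~(\ref{kin}) give $\psi_n=-ia\psi_{n-1}/\Gamma_n$, where
\begin{equation}
\Gamma_n=\gamma_n-i\omega+a^2/\Gamma_{n+1}.
\end{equation}
Such continued fractions are familiar from nonlocal transport.\cite{NL} The harmonics $n=0$ and $n=1$ give $\omega\,\delta p=Qpw$ and $\Gamma_1w+iQ\psi_0/m=\gamma_1\dot u_x$. Since $\psi_0=U_0+(1+q_s/Q)\delta p/\nu$, we find
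\begin{equation}
w=\frac{\gamma_1\dot u_x+i\Omega w_0}{\Gamma_1+i\Omega},\qquad
\Omega=\frac{Q(Q+q_s)E_F}{m\omega},\qquad
w_0=-\frac{\omega U_0}{E_F(Q+q_s)} .
\label{w}
\end{equation}
The potential delivers the power $\frac p2{\rm Re}(-iQU_0w^*)$, and the moving scatterers deliver $\frac{mp}2\gamma_1{\rm Re}[(\dot u_x-w)\dot u_x^*]$. Their sum is
\begin{equation}
D=\frac{mp}{2}\left[({\rm Re}\,\Gamma_1-\gamma_1)|w|^2+\gamma_1|w-\dot u_x|^2\right].
\label{D}
\end{equation}

To leading order in $c/v_F$ at fixed $Ql$, which is the approximation of Refs.~\onlinecite{Price} and \onlinecite{SRM}, we have $w=w_0$, and $\Gamma_1$ takes its static value\cite{fn1}
\begin{equation}
\Gamma=\gamma_1+\cfrac{a^2}{\gamma_2+\cfrac{a^2}{\gamma_3+\dots}}\ .
\label{cf}
\end{equation}
In the clean gas $\Gamma_1=a$. Then $D$ equals $D_0=mpa|w_0|^2/2$, the statically screened golden-rule absorption used by Price.

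In Pippard's metal, neutrality forces $w_0=\dot u_x$ and removes the second term of Eq.~(\ref{D}). In the quantum well the piezoelectric part of $w_0$ is in quadrature with $\dot u_x$ and cannot cancel it. For transverse phonons this gives $|w_0-\dot u_x|\ge|w_0|$. For longitudinal phonons $|\dot u_x|$ is at most a fraction
\[
\delta=\frac{E_F(Q+q_s)}{\Xi q}
\]
of the deformation part of $w_0$. In both cases $|w_0-\dot u_x|\ge(1-\delta)|w_0|$. The samples of Ref.~\onlinecite{Soldatov} have $E_F\le13$~meV, $\Xi=8$~eV and $q_s=0.5$~nm$^{-1}$. Thus $\delta\lesssim0.01$ for thermal phonons with $q\approx0.1$~nm$^{-1}$.

Our first result is that, \emph{for every $W(\theta)$, every $Ql$ and $\delta<1$,}
\begin{equation}
\frac{D}{D_0}\ge(1-\delta)^2\,\frac{\Gamma}{a}\ge\frac{(1-\delta)^2}{\sqrt2}.
\label{main1}
\end{equation}
Up to corrections of order $\delta$, the true rate is therefore at least $1/\sqrt2$ of the Price rate. The first inequality follows from Eq.~(\ref{D}) and $\Gamma\ge\gamma_1$. The second needs more than positivity of the rates, since small $\gamma_1$ and large $\gamma_2$ would make $\Gamma$ arbitrarily small. It rests on the following property of Eq.~(\ref{gamma}):
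\begin{equation}
M_k\le2X_k\quad\text{for }k\ge2,\qquad
X_k=\sum_{j=1}^k\gamma_{2j-1},\quad M_k=\sum_{j=1}^k\gamma_{2j}.
\label{sums}
\end{equation}

Let us prove Eq.~(\ref{sums}). By linearity we may take $\gamma_n=1-\cos n\theta$ with $0<\theta<\pi$. For $k=2$,
\[
2X_2-M_2=2(1-\cos\theta)(1-\cos3\theta)\ge0 .
\]
Now let $N=2k\ge6$. If $N\theta\le2\pi$, the decrease of $\sin x/x$ on $[0,\pi]$ gives $\gamma_{2j}/\gamma_{2j-1}\le[2j/(2j-1)]^2<2$ for $3\le j\le k$. Adding these terms to the case $k=2$ proves the claim. If $N\theta>2\pi$, we sum the cosines:
\[
2(2X_k-M_k)=N-1+\cos N\theta-\frac{2-\cos\theta}{\sin\theta}\,\sin N\theta .
\]
This is positive when $\sin N\theta\le0$. Otherwise put $\alpha=\min(\theta,\pi-\theta)$ and $z=N\alpha$. As $N$ is even, $\cos N\theta=\cos z$ and $\sin N\theta=|\sin z|$. Moreover $z>\pi$, because either $z=N\theta$ or $\sin z<0$.

The function $\pi\sin\alpha-\alpha(2+\cos\alpha)$ vanishes at $\alpha=0$ and $\pi/2$. Its second derivative, $\alpha\cos\alpha-(\pi-2)\sin\alpha$, is negative in between. So the function is nonnegative, and $(2-\cos\theta)/\sin\theta\le\pi/\alpha$. It remains to check that
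\[
\frac{N\pi}{z}\,|\sin z|-\cos z\le N-1 .
\]
For $z\ge5\pi/4$ the left side is at most $(0.64N^2+1)^{1/2}$. For $z=\pi+t$ with $0<t<\pi/4$ it is at most $N\sin t+\cos t\le(N+1)/\sqrt2$. Both bounds are below $N-1$ for $N\ge6$. This proves Eq.~(\ref{sums}).

To obtain Eq.~(\ref{main1}), set $a=1$. Equation (\ref{cf}) is the input resistance of a ladder with series resistances $\gamma_1,\gamma_3,\dots$ and shunt conductances $\gamma_2,\gamma_4,\dots$. As in the Stieltjes--Krein theory of strings, we place node $k$ at the point $X_k$, with $X_0=0$. We give it the trial potential $y(X_k)$, where $y(x)$ decreases from $y(0)=1$ to zero. The true potentials minimize the dissipation, so
\[
\frac1\Gamma\le\sum_{k\ge1}\left[\frac{[y(X_{k-1})-y(X_k)]^2}{\gamma_{2k-1}}+\gamma_{2k}\,y^2(X_k)\right]
\le\int_0^\infty\left[y'^2-M(x)\,(y^2)'\right]dx .
\]
Here $M(x)$ is the sum of $\gamma_{2k}$ over the nodes with $X_k\le x$, and resistors with $\gamma_{2k-1}=0$ contribute nothing. For $x<\gamma_1$ we have $M=0$. For $x\ge\gamma_1$, Eq.~(\ref{sums}) and $\gamma_2\le4\gamma_1$ give $M\le\max(4\gamma_1,2x)$. Hence
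\[
\frac1\Gamma\le\int_0^\infty y'^2dx+4\gamma_1y^2(\gamma_1)+2\int_{2\gamma_1}^\infty y^2dx .
\]
The right side is minimized by a decreasing function, which is linear on $[0,\gamma_1]$ and on $[\gamma_1,2\gamma_1]$ and proportional to $e^{-\sqrt2x}$ beyond. The minimum gives
\[
\Gamma\ge\gamma_1+\left[4\gamma_1+\frac1{\gamma_1+1/\sqrt2}\right]^{-1}
=\frac1{\sqrt2}+\frac{4\gamma_1^3}{1+2\sqrt2\,\gamma_1+4\gamma_1^2},
\]
which completes the proof of Eq.~(\ref{main1}).

For isotropic scattering $\Gamma=\gamma_1/2+(\gamma_1^2/4+a^2)^{1/2}>a$, which is the enhancement found in Ref.~\onlinecite{SRM}. In general, however, $1/\sqrt2$ cannot be replaced by unity. Small-angle scattering has $\gamma_n=n^2\gamma_1$. At $Ql=5$, cutting the ladder after $\gamma_4$ gives the upper estimate
\[
\Gamma/a\le0.4+[1.6+(3.6+1/6.4)^{-1}]^{-1}<0.936 .
\]
The best constant thus lies between $0.707$ and $0.936$. We have not determined it.

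Static screening requires $\Gamma\ll\Omega$, which fails at low conductivity. There we use Eqs.~(\ref{w}) and (\ref{D}) in the local limit $\Gamma_1=\gamma_1$. In this limit they express only charge conservation and Ohm's law in the frame of the lattice. They give
\begin{equation}
\frac D{D_0}\ge(1-\delta)^2\frac{\sigma\sigma_Q}{\sigma^2+\sigma_M^2},\qquad
\sigma_Q=2\pi G_0\frac{k_F}{Q},\qquad
\sigma_M=\frac{2\varepsilon\varepsilon_0c}{(1+Q/q_s)\sin\vartheta}.
\label{local}
\end{equation}
Apart from the drag factor, this is the known hydrodynamic result.\cite{Chow,KR} For $\varepsilon=12.9$ and $c\le5.2$~km/s we have $\sigma_M<0.1G_0/\sin\vartheta$. For $q\le k_F$ the fraction in Eq.~(\ref{local}) is then at least $2\pi x/(x^2+0.01)$, where $x=(\sigma/G_0)\sin\vartheta$. This exceeds $1.1$ for $0.0018\le x\le5$ and reaches $31$ at $x=0.1$. So at $0.03G_0\le\sigma\le G_0$ emission is enhanced for all directions with $\sin\vartheta\ge0.06$, that is, in 99.8\% of the solid angle. Under the conditions invoked for the Pippard effect in Ref.~\onlinecite{Soldatov}, the rate of a homogeneous gas lies above the Price value.

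Let us turn to the measured rate. Our second result is that \emph{every stationary solution of Eqs.~(\ref{heat}), for any $s$, $b$, $\kappa$ and $V$, satisfies}
\begin{equation}
\frac{P(T_h,T_L)}{B}\le P_m\le P(T_h,T_L),\qquad B=\frac{\langle h^2/b\rangle}{\langle h\rangle^2}.
\label{main2}
\end{equation}
\emph{The upper bound assumes that $H=f/g$ is a concave function of $f$. The lower bound assumes that $g$ is a concave function of $f$.}

These conditions are mild. With $\zeta=d\ln g/d\ln F$,
\[
\frac{d^2H}{df^2}=\frac1{Fg}\left[-2\zeta+\frac fF\left(\zeta+\zeta^2-\frac{d\zeta}{d\ln F}\right)\right],\qquad 0\le\frac fF<1 .
\]
Both conditions therefore hold for $g\propto F^\zeta$ with $\zeta\le1$. They also hold for $g$ linear in $\ln F$ with $\zeta\le1/2$, since then $d\zeta/d\ln F=-\zeta^2$. For $F\propto T^5$ this includes all power laws $g\propto T^\beta$ with $\beta\le5$, and logarithmic quantum corrections with $d\ln g/d\ln T\le2.5$.

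To prove the upper bound, use the potential of the heated sample as a trial function for the conductivity $s(\mathbf r)$. The Dirichlet principle gives $Y_1V^2\le\int s|\nabla\Phi|^2d^2r$. By Eq.~(\ref{def}) this reads $P_m/g(T_h)\le\langle h/g\rangle$. Next, divide the heat equation by $g(T)$ and integrate by parts:
\[
\left\langle\frac hg\right\rangle=\langle bH(f)\rangle-\left\langle\frac{\kappa g'}{g^2}|\nabla T|^2\right\rangle\le\langle bH(f)\rangle .
\]
Energy balance gives $\langle bf\rangle=P_m$. Define $T_*$ by $f(T_*)=P_m$. Jensen's inequality gives $\langle bH(f)\rangle\le H(P_m)=P_m/g(T_*)$. Hence $g(T_h)\ge g(T_*)$, and so $f(T_h)\ge P_m$.

To prove the lower bound, use the current density $\mathbf j$ of the heated sample as a trial current. The Thomson principle gives $I^2/Y_1\le\int(j^2/s)\,d^2r$, that is, $g(T_h)\le\langle hg\rangle/\langle h\rangle$. Since $g$ is increasing and concave in $f$, Jensen's inequality turns this into $f(T_h)\le\langle hf\rangle/\langle h\rangle$. Multiplying the heat equation by $f$ and integrating gives $\langle bf^2\rangle\le\langle hf\rangle$. Therefore
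\[
\langle hf\rangle^2\le\langle h^2/b\rangle\langle bf^2\rangle\le\langle h^2/b\rangle\langle hf\rangle ,
\]
and $f(T_h)\le BP_m$ follows.

Both bounds are attained. A homogeneous sample attains the upper one. For the lower one, take $\kappa=0$, $b=1$ and a strip that is resistive on a fraction $1/B$ of its length and perfectly conducting elsewhere. The resistive part has temperature $T_h$, and $P_m=P/B$.

The concavity of $H$ is also necessary for the upper bound to hold in all samples. Take two stripes parallel to the field $E$, with $\kappa=0$ and $b=1$. The choice $s_i=f(T_i)/g(T_i)E^2$ gives them any two temperatures $T_i>T_L$, at any area fractions. All steps before Jensen's inequality are then equalities. A failure of concavity therefore yields a sample with $P_m>P$.

Equation (\ref{main2}) shows that inhomogeneity produces a deviation of the observed sign. Let us now find its dependence on $\sigma$. When a gate depletes a smoothly inhomogeneous gas, the last conducting path typically closes at a saddle point of the density. Let the local conductivity vanish linearly at a threshold density. The constriction is then described by
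\begin{equation}
s=\max\left(0,\ s_0+K_xx^2-K_yy^2\right),
\label{saddle}
\end{equation}
where the gate changes $s_0$ and leaves $K_x,K_y>0$ fixed. We take $b=1$ and $\kappa=s\,k(T)$ with arbitrary $k$. This includes the Wiedemann--Franz law $k=\mathcal LTg$, where $\mathcal L$ is the Lorenz number. Far from the saddle $\Phi\to\pm V/2$ and $T\to T_L$.

Substitute $\mathbf r=\sqrt{s_0}\,\mathbf r'$. Then $s=s_0\hat s(\mathbf r')$ with $\hat s$ independent of $s_0$. Each term of Eqs.~(\ref{heat}) that contains $s$ also contains two gradients, and the phonon term contains neither. So $s_0$ drops out of both equations and of the boundary conditions. The current $\int sg\,\partial_x\Phi\,dy$ and the conductance $Y_1$ are both proportional to $s_0$. By Eq.~(\ref{def}), the relation between $V$, $T_h$ and $T_L$ is then independent of the gate voltage.

This gives our third result. \emph{For a sample whose resistance is that of the constriction (\ref{saddle}),}
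\begin{equation}
P_m=\sigma\,E^2(T_h,T_L),
\label{main3}
\end{equation}
\emph{where the mean field $E(T_h,T_L)$ does not depend on the measured conductivity $\sigma$.} The linear law is exact at any heating, for any $F$ and $g$, and for any ratio of phonon cooling to heat conduction.

Its coefficient can be bracketed closely for weak heating, the Wiedemann--Franz law and $K_x=K_y=K$. Put $d^2=s_0/K$ and introduce conformal coordinates by $y+ix=\sqrt2\,d\sin[(\eta+i\xi)/2]$, with $|\eta|<\pi/2$. Then
\[
s=s_0\cos\eta\cosh\xi,\qquad d^2r=\tfrac14d^2(\cosh\xi+\cos\eta)\,d\xi\,d\eta .
\]
The ohmic solution has $\partial_\eta\Phi=0$ and $\partial_\xi\Phi=V/(\pi\cosh\xi)$, so $Y=2s_0g/\pi$. The normalized Joule heat $\hat h=h/YV^2$ is given by $\hat h\,d^2r=\cos\eta\,d\xi\,d\eta/(2\pi\cosh\xi)$. Only a fraction $2d^2/\pi r^2$ of it is released beyond a distance $r\gg d$, so the distant part of the profile (\ref{saddle}) matters little.

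To first order, Eq.~(\ref{def}) gives $T_h-T_L=\int\hat h\,(T-T_L)\,d^2r$. The variational principle for the linearized heat equation then reads
\[
\frac{YV^2}{T_h-T_L}=\min_\chi\frac{\int(\kappa|\nabla\chi|^2+F'\chi^2)\,d^2r}{\left(\int\hat h\chi\,d^2r\right)^2}.
\]
The trial function $\chi=1/\cosh\xi$ gives the upper bound $\pi^4\mathcal LTY/8+\pi^2(\pi^2+4)F'd^2/16$.

For a lower bound we apply the Schwarz inequality to each term separately. The first term is at least $12\mathcal LTY$, the value known without phonons.\cite{PS} This follows from $\int h\chi\,d^2r=-\int sg\,\Phi\nabla\Phi\cdot\nabla\chi\,d^2r$ and $\int\hat h\,\Phi^2d^2r=V^2/12$. The second term is at least $F'/\int\hat h^2d^2r$, where
\[
\pi^2d^2\!\int\hat h^2d^2r=\iint\left[\frac{\cos\eta}{\cosh^2\xi}-\frac1{\cosh\xi}+\frac1{\cosh\xi+\cos\eta}\right]d\xi\,d\eta=4-\pi^2+8\mathcal C
\]
and $\mathcal C=0.91597\dots$ is Catalan's constant. With $d^2=\pi Y/2Kg$ we obtain
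\begin{equation}
12\,\mathcal LT+10.6\,\frac{F'}{Kg}\ \le\ \frac{V^2}{T_h-T_L}\ \le\ 12.2\,\mathcal LT+13.5\,\frac{F'}{Kg}.
\end{equation}

The whole crossover from $P_m=P$ to the linear law can be followed when phonon emission inside the constrictions is negligible. Consider a square array, of period $\Lambda$, of equipotential and isothermal puddles that fill nearly all the area. They are joined by identical links of arbitrary shape, which obey the Wiedemann--Franz law. For a field along an axis of the array, each longitudinal link carries the voltage $V=E\Lambda$, and all puddles have the same temperature $T_0$.

In a link, Eqs.~(\ref{heat}) are solved by the Kohlrausch relation\cite{Kohlrausch} $T^2=T_0^2+\Phi(V-\Phi)/\mathcal L$, with $0\le\Phi\le V$. The function $\int_0^\Phi g\,d\Phi$ obeys the ohmic equation with conductivity $s$. Hence, with $Y_1$ referring to one link,
\begin{equation}
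\sigma=Y_1\int_0^1g\!\left(\sqrt{T_0^2+t(1-t)V^2/\mathcal L}\right)dt,\qquad
P_m=\frac{\sigma V^2}{\Lambda^2}=f(T_0).
\label{array}
\end{equation}
For weak heating $T_h=T_0+V^2/12\mathcal LT$, and
\begin{equation}
P_m=P(T_h,T_L)\,\frac{\sigma}{\sigma+\sigma_*},\qquad \sigma_*=\frac{F'\Lambda^2}{12\mathcal LT}.
\label{cross}
\end{equation}
This is the form reported in Ref.~\onlinecite{Soldatov}: agreement with the phonon theory at high conductivity, followed by a linear fall. At $T=1.65$~K, the value $\sigma_*=G_0$ corresponds to $\Lambda\approx2.4\,\mu{\rm m}/\sqrt{F'}$, with $F'$ in W\,m$^{-2}$K$^{-1}$.

Let us now examine the derivative test. The curves $\partial P_m/\partial\sigma$ taken at different $T_L$ coincide exactly when $P_m$ is a function of $T_h$ minus a function of $T_L$. The partly resistive strip considered above has $P_m=[F(T_h)-F(T_L)]/B$. It passes the test for any $B$, so coincidence of the curves does not show that the true rate is being measured.

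Conversely, take Eq.~(\ref{array}) with $g\propto T^\beta$ in the linear regime, where $T_0=T_L$. At $T_L=T_h$ we have $\partial P_m/\partial T_h=12\mathcal LT_h\sigma/\Lambda^2$. At $T_L\ll T_h$ we have $V^2=\mathcal LT_h^2J^{-2/\beta}$, where $J=\int_0^1[t(1-t)]^{\beta/2}dt$, so that $P_m\propto T_h^{2+\beta}$. At the same $\sigma$, the derivative in the second case exceeds that in the first by the factor
\begin{equation}
\frac{2+\beta}{12}\,J^{-2/\beta}.
\end{equation}
This factor is $1.23$ for $\beta\to0$, $1.62$ for $\beta=1$ and $2$ for $\beta=2$. The curves stay close while the temperature dependence of $\sigma$ is weak, and they separate as it grows. The local conductivity depends on the hole temperature alone throughout. Divergence of the curves is therefore not sufficient evidence of hopping.

We have not fitted the data of Ref.~\onlinecite{Soldatov}, and we have not shown that those samples contain such constrictions. Nor do Eqs.~(\ref{main1}) and (\ref{local}) exclude a true reduction caused by effects beyond the semiclassical or local description. A time-resolved measurement can distinguish the two cases. Let the heating be weak, with $b=1$ and a uniform heat capacity $C$. After the current is switched off, $(T-T_L)e^{F't/C}$ obeys the heat equation without sources and never exceeds its initial maximum. The overheating thus decays at least as fast as $e^{-F't/C}$ for any $s(\mathbf r)$. A true thirtyfold reduction of $P$ would lengthen the decay time thirtyfold, whereas an apparent one would not lengthen it.

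\section{Conclusion}

In the semiclassical theory with static screening, no elastic disorder lowers the energy relaxation rate of a homogeneous 2D hole gas below about $0.7$ of the Price value. In the local regime at $0.03G_0<\sigma<G_0$ the rate is enhanced. The Pippard ineffectiveness therefore cannot account for the reported fall. In an inhomogeneous gas with conductivity $s(\mathbf r)g(T)$, the rate extracted from the nonohmic conductivity never exceeds the true one, under a concavity condition that is necessary and sufficient. When a saddle-point constriction limits the current, this rate is exactly proportional to $\sigma$. Both the linear fall and the divergence of the curves $\partial P/\partial\sigma$ can thus occur with unchanged hole-phonon coupling and without hopping.

\end{document}
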